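\documentclass{article}
\title{The singular loci of Lauricella's $F_C$ and of matroid hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pd}{\partial}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Proof}{{\it Proof}\/. }
\newcommand{\QED}{ Q.E.D.\bigbreak}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We find, for all parameters, the characteristic variety and the singular locus of a family of hypergeometric systems attached to hyperplane arrangements. The family contains Lauricella's $F_C$ and the matroid hypergeometric systems, and the result proves a conjecture of Matsubara-Heo and Telen. We compute the characteristic cycle of the matroid systems outside finitely many hyperplanes of parameters. For $F_C$ we also decide, for all parameters, which components of the singular locus are singularities of the solutions.

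\section{Introduction}

Let $D=\C\langle z_1,\dots,z_n,\pd_1,\dots,\pd_n\rangle$ be the Weyl algebra, filtered by order. Its graded ring is $\C[z,\xi]$, and $\sigma(P)$ denotes the principal symbol of $P$. For a $D$-module $M$ with a good filtration, the support of $\gr M$ is the characteristic variety $\Ch(M)$. When $M$ is holonomic, the components of $\Ch(M)$, counted with the generic lengths of $\gr M$, form the characteristic cycle $\CC(M)$. The coefficient of $\{\xi=0\}$ is the rank. The singular locus is the set of $z$ over which $\Ch(M)$ has a point with $\xi\ne0$. We call one of its components {\it apparent} if, at a general point of that component, the germs of holomorphic solutions form a space whose dimension is the rank. General references are \cite{HTT,SST}.

Put $\theta_i=x_i\,\pd/\pd x_i$ and $\theta=\theta_1+\dots+\theta_m$. Lauricella's system is the ideal $I(m)$ generated by
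$$\ell_i=\theta_i(\theta_i+c_i-1)-x_i(\theta+a)(\theta+b),\qquad i=1,\dots,m.$$
Hattori and Takayama \cite{HT} proved that, for all parameters, its singular locus is
\begin{equation}\label{eq:HT}
x_1\cdots x_m\,\Phi(x)=0,\qquad
\Phi(x)=\prod_{\pm}\left(1\pm\sqrt{x_1}\pm\dots\pm\sqrt{x_m}\right).
\end{equation}
They also gave an example in which the irreducible hypersurface $\Phi=0$ is apparent.

We consider a larger family of systems. Let $L\subset\C^n$ be a linear subspace of dimension $r\ge1$ which lies in no coordinate hyperplane, and let $w_1,\dots,w_n$ be the coordinate functions on $L$. Put
$$R=\C[1/w_1,\dots,1/w_n]=\C[\xi]/I_L,\qquad \xi_i=1/w_i .$$
For $c\in\C^n$ and $v\in L$ put $|c|=\sum_i c_i$ and
$$\Delta_i=z_i\pd_i^2+c_i\pd_i,\qquad P_v=\sum_i v_i\Delta_i,\qquad E=\sum_i z_i\pd_i .$$
Given a subspace $K\subset L$ and $\lambda\in\C$, let $H(L,K)$ be the left ideal generated by
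\begin{equation}\label{eq:H}
f(\pd)\quad(f\in I_L),\qquad P_v\quad(v\in K),\qquad E-\lambda .
\end{equation}
We treat two cases.
\begin{itemize}
\item[(a)] $K$ is a hyperplane of $L$, and $c,\lambda$ are arbitrary. The choice $L=\C^{m+1}$, $K=\{\sum v_i=0\}$ gives the homogeneous form of $F_C$ (Example \ref{ex:FC}).
\item[(b)] $K=L$ and $\lambda=r-|c|$. We then write $M_L(c)=D/H(L,L)$. This is the matroid hypergeometric system of Matsubara-Heo and Telen \cite{MT}, whose parameter is $u=-c$. It annihilates the Euler integrals of $(\sum z_i/w_i)^\lambda\prod w_i^{-c_i}$, among which are the banana Feynman integrals.
\end{itemize}

Our main result, Theorem \ref{th:main}, says that in both cases, and for all parameters, the characteristic variety is exactly
\begin{equation}\label{eq:C}
C(L,K)=\Big\{(z,\xi)\ \Big|\ \xi\in V(I_L),\ \ \sum_i v_iz_i\xi_i^2=0\ \ (v\in K),\ \ \sum_i z_i\xi_i=0\Big\}.
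\end{equation}
For $F_C$ this gives (\ref{eq:HT}). For $M_L(c)$ it says that the singular locus is the zero set of the principal matroid determinant $E_L$. Matsubara-Heo and Telen proved that $M_L(c)$ is holonomic with singular locus contained in $E_L=0$, and they conjectured equality \cite[Theorem 1.5 and Section 7]{MT}.

Theorem \ref{th:cycle} gives $\CC(M_L(c))$ for all $c$ outside an explicit finite union of hyperplanes. For such $c$ the rank is $(-2)^r\chi_L(1/2)$, where $\chi_L$ is the characteristic polynomial of the matroid of $L$. The formula does not extend to all $c$, even for connected matroids (Example \ref{ex:jump}). In Section \ref{sec:reg} we prove that the systems are regular, and that $M_L(c)$ is simple and has no apparent component when $c$ is nonresonant. The last section returns to $F_C$: Theorem \ref{th:apparent} lists the apparent components of (\ref{eq:HT}) for all $a,b,c$. We do not determine the size of the jumps of $\CC(M_L(c))$ on the exceptional hyperplanes, nor the apparent components for general $L$ at resonant parameters.

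Earlier extensions of \cite{HT} concern other Horn systems: $F_A$ and $F_B$ in Nakayama's paper \cite{Na}, and analogues of higher order in \cite{KMOT,MO}. For the banana system, where $L=\{\sum v_i=0\}$, Brunello, Flieger, Goto, Matsubara-Heo and Takayama \cite{BFGMT} proved that the rank is $2^{n-1}-1$ for all parameters, and gave a condition for irreducibility. The factorization of $E_L$, with multiplicities, is due to \cite{MT,BKW}. The value $\chi_L(1/2)$ occurs in Wang's work \cite{Wa} on characteristic cycles of matroid Schubert varieties. Reducible monodromy is studied for $F_C$ in \cite{GM} and for bivariate Horn systems in \cite{ST}.

Case (a) follows from a regular sequence argument, familiar from $A$-hypergeometric systems; commutation of the generators was used for Lauricella's systems in \cite{Na}. In case (b) there is one operator too many. We deform the parameter and give the deformation variable order one, as in the study of $D[s]f^s$ \cite{Gi}. Lower bounds for characteristic cycles by specialization appear, for $A$-hypergeometric systems, in \cite{SW,Ta}.

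\section{A variety containing the characteristic variety}

For $F\subset[n]=\{1,\dots,n\}$ let $L_F$ and $K_F$ be the images of $L$ and $K$ in $\C^F$, and put $r(F)=\dim L_F$. Let $L^F$ be the kernel of $L\to L_F$, viewed in $\C^{[n]\setminus F}$. The set $F$ is a {\it flat} if no $w_i$ with $i\notin F$ vanishes identically on $L^F$. From now on $F$ and $G$ denote flats, and $\mu$ is the M\"obius function of their lattice.

For $p\in L_F\cap(\C^*)^F$ let $1/p\in\C^n$ have coordinates $1/p_i$ for $i\in F$ and $0$ for $i\notin F$. Let $Y_F$ be the set of these points. We use the following results of Terao \cite{Te} and of Proudfoot and Speyer \cite{PS}. The variety $Y=V(I_L)$ is the disjoint union of the $Y_F$. The ring $R$ is Cohen--Macaulay of dimension $r$, and its Hilbert series is $h(s)/(1-s)^r$, where
\begin{equation}\label{eq:h}
h(s)=(-s)^r\chi_L(1-1/s)=(-1)^r\sum_F\mu(\emptyset,F)\,s^{r(F)}(s-1)^{r-r(F)} .
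\end{equation}
Thus $h$ has nonnegative coefficients, $h(0)=1$ and $\deg h<r$. The quotient of $R$ by a homogeneous system of parameters of degrees $d_1,\dots,d_r$ has dimension $d_1\cdots d_r\,h(1)$. We write $R^F$ and $h^F$ for the ring and the polynomial attached to $L^F$; in particular $R^{[n]}=\C$ and $h^{[n]}=1$.

Let $\Lambda_F$ be the closure of
$$\{(z,\xi)\mid \xi\in Y_F,\ (z_i\xi_i^2)_{i\in F}\perp L_F\}.$$
If $K_F\ne L_F$ and $K_F$ meets $(\C^*)^F$, let $\Lambda_F^K$ be the closure of
$$\{(z,\xi)\mid \xi=1/p,\ p\in K_F\cap(\C^*)^F,\ (z_i\xi_i^2)_{i\in F}\perp K_F\}.$$
These are the conormal varieties of the reciprocal spaces of $L_F$ and $K_F$. Each is the closure of a vector bundle, and is irreducible of dimension $n$.

\begin{proposition}\label{prop:components}
The irreducible components of $C(L,K)$ are the $\Lambda_F$ and, in case {\rm(a)}, the $\Lambda_F^K$. In case {\rm(b)} the last equation in {\rm(\ref{eq:C})} is redundant.
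\end{proposition}

\Proof At $\xi=1/p\in Y_F$ we have $\sum z_i\xi_i=\sum_{i\in F}p_iz_i\xi_i^2$. So the equations say that $(z_i\xi_i^2)_{i\in F}$ is orthogonal to $K_F+\C p$. This space is $L_F$ unless $p\in K_F\ne L_F$.
\QED

Put $C_L=C(L,L)$. By definition, $E_L$ is the resultant of the linear forms $\sum v_iz_iy_i$, for $v$ in a basis of $L$, on the projective variety of points $y=(\xi_1^2:\dots:\xi_n^2)$ with $0\neq\xi\in Y$ \cite[Definition 3.2]{MT}. Hence its zero set is the projection of $C_L\setminus\{\xi=0\}$.

We need the local structure of $Y$ along $Y_F$, which is known \cite{SSV,EPW}. Choose a splitting $L=L'\oplus L^F$ and write $w_i=w_i'+w_i''$ accordingly. The $w_i'$ lie in the field $\kappa=\C(w_j\mid j\in F)$, and $R^F$ is generated by the functions $\eta_i=1/w_i''$, $i\notin F$.

\begin{proposition}\label{prop:local}
The local ring $(A,\m)$ of $Y$ at the generic point of $Y_F$ is the localization of $\kappa\otimes R^F$ at the ideal $(\eta)$. In particular $\gr_\m A=\kappa\otimes R^F$. For $i\notin F$ we have $\xi_i\equiv\eta_i \bmod\m^2$.
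\end{proposition}

\Proof Both rings are local subrings of $\C(L)$ containing $\kappa$. For $i\notin F$ we have $\eta_i=\xi_i/(1-w_i'\xi_i)$ and $\xi_i=\eta_i/(1+w_i'\eta_i)$. Therefore each ring dominates the other.
\QED

Next we deform $C_L$. Let $W$ be the scheme with coordinate ring
$$\cO_W=R[z,t]/(q_v\mid v\in L),\qquad q_v=\sum_i v_i(z_i\xi_i^2+t\xi_i).$$
The part of $W$ over $Y_F$ is a vector bundle of rank $n+1-r(F)$. Let $W_F$ be its closure. The $W_F$ are the components of $W$. They have dimension $n+1$, while $W\cap\{t=0\}=C_L$ has dimension $n$.

The $q_v$ are homogeneous for the grading $\deg z_i=\deg\xi_i=1$, $\deg t=2$. Hence the $q_v$, for $v$ in a basis of $L$, together with $t$ form a regular sequence in $R[z,t]$. In particular $\cO_W$ has no embedded primes. At $\xi=1/p\in Y_F$, a vector $v$ which projects to $p$ gives $\sum_{i\in F}(z_i\xi_i+t)=0$. Thus
\begin{equation}\label{eq:euler}
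\sum_i z_i\xi_i+nt=(n-|F|)\,t\qquad\text{on }W_F .
\end{equation}

\begin{proposition}\label{prop:mult}
We have the following equalities of cycles:
\begin{gather}
[W]=\sum_F h^F(1)[W_F],\qquad [W\cap\{t=0\}]=\sum_F2^{r-r(F)}h^F(1)[\Lambda_F],\label{eq:W}\\
[W_{[n]}]\cdot[t=0]=\sum_F h^F(2)[\Lambda_F].\label{eq:Wtop}
\end{gather}
\end{proposition}

\Proof We work in $A[z,t]$, with $A$ as in Proposition \ref{prop:local}. Choose $B\subset F$ such that $L'\to\C^B$ is an isomorphism. The equations $q_v=0$, $v\in L'$, can be solved for the $z_i$, $i\in B$. The remaining equations $q_v$, $v\in L^F$, do not contain these variables. Their initial forms in $\gr_\m$ are
$$t\sum v_i\eta_i,\qquad\text{or, after setting $t=0$,}\qquad \sum v_iz_i\eta_i^2 .$$

Over the field generated by $\kappa$ and the remaining variables, each of these two families is a system of parameters of $R^F$. For the first, consider a point $\eta=1/p\neq0$ and a vector $v$ which projects to $p$. Then $\sum v_i\eta_i$ is the number of nonzero coordinates of $\eta$, so it does not vanish. For the second, Proposition \ref{prop:components} applied to $L^F$ shows that the common zeros form a cone in $\eta$ whose total dimension is that of the $z$-space. Its generic fibre is therefore $\{0\}$.

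As $R^F$ is Cohen--Macaulay, the initial forms are regular sequences, and so they generate the initial ideals. The lengths are $h^F(1)$ and $2^{r-r(F)}h^F(1)$. This proves (\ref{eq:W}).

We prove (\ref{eq:Wtop}) by induction on $r$, starting from the trivial case $n=r=0$. For $G\subset F$ let $h_F^G$ be the polynomial attached to $(L_F)^G$. The variety $W_F$ is the product of $\C^{[n]\setminus F}$ and the top component for $L_F$. So for $F\ne[n]$ we know that $[W_F]\cdot[t=0]=\sum_{G\subset F}h_F^G(2)[\Lambda_G]$. Since $[W]\cdot[t=0]=[W\cap\{t=0\}]$, it remains by (\ref{eq:W}) to check that
$$\sum_{F\supset G}h_F^G(2)\,h^F(1)=2^{r-r(G)}h^G(1).$$
By (\ref{eq:h}) the left side is
$$(-1)^{r-r(G)}\sum_{G'\supset G}\mu(G,G')\,2^{r(G')-r(G)}\sum_{F\supset G'}\mu(F,[n]).$$
The inner sum vanishes unless $G'=[n]$, and that term is the right side.
\QED

\section{The singular locus when $K$ is a hyperplane}

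For $v\in L$ let $d_v$ be the derivative in the direction $v$ on $L$. It preserves $R$, because $d_v\xi_i=-v_i\xi_i^2$. Put
$$\nabla_vf=-d_vf+\sum_i c_iv_i\xi_if .$$
The rule $f(\pd)z_i=z_if(\pd)+(\pd f/\pd\xi_i)(\pd)$ shows that $I_LP_v$ and $I_LE$ lie in $DI_L$. It also gives the following identities in $D/DI_L=\C[z]\otimes R$, where $f\in R$, and $f$ is homogeneous in the second one:
\begin{equation}\label{eq:star}
fP_v=\sum_i v_iz_i\,\xi_i^2f+\nabla_vf,\qquad fE=\sum_i z_i\,\xi_if+(\deg f)f .
\end{equation}
Moreover the $P_v$ commute with each other, and $P_vE=(E+1)P_v$.

\begin{proposition}\label{prop:gr}
Let $\cD$ be $D$, or $D[t]$ with $t$ central of order one. Let $I$ be a left ideal and $P$ an operator with $IP\subset I$. If $\sigma(P)$ is not a zero divisor on $\gr(\cD/I)$, then $\gr(\cD/(I+\cD P))=\gr(\cD/I)/(\sigma(P))$.
\end{proposition}

\Proof Right multiplication by $P$ is an endomorphism of $\cD/I$. It multiplies the symbol of every nonzero element by $\sigma(P)$. So the symbols of the elements of its image are the multiples of $\sigma(P)$.
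\QED

\begin{theorem}\label{th:ci}
In case {\rm(a)}, for all $c$ and $\lambda$, the characteristic ideal of $H(L,K)$ is generated by the symbols of the operators {\rm(\ref{eq:H})}. The characteristic variety is $C(L,K)$ and the rank is $2^{r-1}h(1)$.
\end{theorem}

\Proof Take the $P_v$ for $v$ in a basis of $K$, followed by $E-\lambda$. Their $r$ symbols are homogeneous in $(z,\xi)$, and by Proposition \ref{prop:components} they define a subvariety of codimension $r$ in $\operatorname{Spec}R[z]$. So they form a regular sequence. Starting from $\gr(D/DI_L)=R[z]$, apply Proposition \ref{prop:gr} $r$ times. For generic $z$ the symbols are a system of parameters of $R$ of degrees $2,\dots,2,1$, which gives the rank.
\QED

\begin{example}\label{ex:FC}\rm
Let $n=m+1$, $L=\C^n$ and $K=\{\sum v_i=0\}$. The system is
\begin{equation}\label{eq:FC}
\Delta_1f=\dots=\Delta_nf,\qquad Ef=\lambda f,
\end{equation}
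and its rank is $2^m$. Put $\lambda=-a$, $c_n=a-b+1$ and $x_i=z_i/z_n$. On $z_n\neq0$, the substitution $f=z_n^{-a}g(x)$ turns (\ref{eq:FC}) into the system generated by the operators $x_i^{-1}\ell_i\in D$.

The $\Lambda_F$ are the conormal bundles of the coordinate subspaces. The only other component is $\Lambda^K_{[n]}$, which projects onto $\{z_i=p_i^2,\ \sum p_i=0\}$. So (\ref{eq:HT}) is the singular locus already for the ideal generated by the $x_i^{-1}\ell_i$, which contains $I(m)$.
\end{example}

\section{The singular locus of the matroid hypergeometric system}\label{sec:main}

We turn to case (b). Fix $c$, and let $\cD=D[t]$ with $t$ of order one. Replace every $c_i$ by $c_i+t$ in $P_v$, so that $\sigma(P_v)=q_v$, and put $\lambda(t)=r-|c|-nt$. Let
$$\cN=\cD\Big/\Big(\cD I_L+\sum_{v\in L}\cD P_v\Big),$$
and let $e$ be the class of $1$. Proposition \ref{prop:gr} gives $\gr\cN=\cO_W$.

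Let $\widetilde E$ be the endomorphism of $\cN$ given by right multiplication by $E$, and put $\varepsilon=\widetilde E-\lambda(t)$. On $\gr\cN$ it induces multiplication by the left side of (\ref{eq:euler}). Put $\cM=\cN/\varepsilon\cN$, let $\cT$ be its $\C[t]$-torsion submodule, and let $\cM'=\cM/\cT$. Since $\cM/t\cM=M_L(c)$ and $\cM'$ is torsion free, we have an exact sequence
\begin{equation}\label{eq:ses}
0\to\cT/t\cT\to M_L(c)\to\cM'/t\cM'\to0 .
\end{equation}

We call a finitely generated $\cD$-module {\it small} if the support of its graded module does not contain $W_{[n]}$. This does not depend on the good filtration, and it is inherited by submodules, quotients and extensions. The module $\cT$ is small, since a power of $t$ kills $\gr\cT$. A module generated by an element which is killed by a monomial in $\pd$ is also small.

\begin{proposition}\label{prop:flat}
The module $\varepsilon\cN$ is small, and $\CC(\cM'/t\cM')=\sum_Fh^F(2)[\Lambda_F]$.
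\end{proposition}

\Proof Choose $B\subset[n]$ such that the $w_j$, $j\in B$, form a basis of $L^*$, and let $v^j$ be the dual basis. Put $\pd_B=\prod_{j\in B}\pd_j$ and $f_j=\prod_{i\in B\setminus\{j\}}\xi_i$. Then $d_{v^j}f_j=0$ and $\sum_jv^j_iw_j=w_i$. So (\ref{eq:star}) gives
$$0=\sum_jf_jP_{v^j}\,e=(E+|c|+nt)\,\pd_B\,e=\pd_B\,(E-\lambda(t))\,e .$$
Hence the generator of $\varepsilon\cN$ is killed by $\pd_B$, and $\varepsilon\cN$ is small.

By (\ref{eq:euler}), the support of $\gr\cM'$ lies in $W_{[n]}\cup(C_L\times\{0\})$. The multiplicity of $\gr\cN$ along $W_{[n]}$ is one by (\ref{eq:W}). The same holds for $\gr\cM'$, because $\varepsilon\cN$ and $\cT$ are small. So the $(n+1)$-dimensional cycle of $\gr\cM'$ is $[W_{[n]}]$.

Now consider the spectral sequence of the filtered complex $t:\cM'\to\cM'$ (compare \cite{La,Ta}). Its first page consists of the kernel and the cokernel of $t$ on $\gr\cM'$. These are finitely generated $\C[z,\xi]$-modules supported on $C_L$. The differentials are $\C[z,\xi]$-linear, and by noetherianity they vanish from some page on. The limit consists of $0$ and $\gr(\cM'/t\cM')$.

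At the generic point of $\Lambda_F$, the difference of the lengths of the two terms is the same on every page. On the first page it is the coefficient of $\Lambda_F$ in $[W_{[n]}]\cdot[t=0]$, by \cite[Lemma A.2.7]{Fu}. The assertion follows from (\ref{eq:Wtop}).
\QED

\begin{theorem}\label{th:main}
In both cases {\rm(a)} and {\rm(b)}, and for all parameters,
$$\Ch(D/H(L,K))=C(L,K).$$
In particular, for every $c\in\C^n$ the singular locus of $M_L(c)$ is the zero set of $E_L$. Moreover, the coefficient of $\Lambda_F$ in $\CC(M_L(c))$ is at least $h^F(2)$.
\end{theorem}

\Proof Case (a) is Theorem \ref{th:ci}. In case (b) the symbols of the generators show that $\Ch(M_L(c))\subset C_L$. The bound on the coefficients follows from (\ref{eq:ses}) and Proposition \ref{prop:flat}. Since $h^F(2)\ge h^F(0)=1$, every component of $C_L$ occurs.
\QED

\section{The characteristic cycle and the exceptional parameters}

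We shall view $D$ also as the ring of differential operators on the $\xi$-space, with $\xi_i=\pd_i$ and $\pd/\pd\xi_i=-z_i$. This is the Fourier transform. A nonzero quotient $X$ of $D/H(L,K)$ then has a closed support in $Y$. We call $F$ {\it extremal} for $X$ if it is maximal among the flats for which $Y_F$ meets this support. In that case, on the open set
$$\Omega_F=\{\xi\mid \xi_i\ne0\text{ for all }i\in F\},$$
the module $X$ is supported in $Y_F$. The identities (\ref{eq:star}) remain valid after inverting polynomials in $\pd$.

Put $c(F)=\sum_{i\in F}c_i$. For $v\in L^F$ let $\nabla^F_v$ be the operator $\nabla_v$ formed for $L^F$ and $(c_i)_{i\notin F}$. It maps the graded piece $R^F_{k-1}$ to $R^F_k$.

\begin{proposition}\label{prop:eigen}
Let $K=L$, and let $\lambda$ be arbitrary. If $D/H(L,L)\ne0$, then there are a flat $F$ and an integer $k\ge0$ such that
$$\lambda=r(F)-c(F)+k,\qquad R^F_k\ne\sum_{v\in L^F}\nabla_v^FR^F_{k-1}.$$
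\end{proposition}

\Proof Let $e$ be the generator and $F$ an extremal flat. By (\ref{eq:star}), the ideal $\{f\in R\mid fe=0\}$ is stable under the derivations $d_v$. They span the tangent spaces of $Y_F$, so the support contains $Y_F$. Localize at the generic point of $Y_F$. Then the ring $A$ of Proposition \ref{prop:local} acts on $e\ne0$, and there is a largest $k$ with $\m^ke\ne0$. Choose $f\in R^F_k$ with $fe\ne0$.

Let $v\in L^F$ and $g\in R^F_{k-1}$. In the relation $gP_ve=0$, expanded by (\ref{eq:star}), the terms containing $z_i$ vanish, because $v_i\xi_i^2g\in\m^{k+1}$. Also $\nabla_vg\equiv\nabla_v^Fg \bmod\m^{k+1}$. Hence $(\nabla^F_vg)e=0$, and $f$ is not a sum of elements $\nabla^F_vg$.

Next let $v^j$ be a basis of $L'$, with dual linear forms $u_j\in\kappa$. We have $d_{v^j}(u_jf)=f$ and $\sum_jv_i^ju_j=w_i'$. The latter is $1/\xi_i$ for $i\in F$, while $\xi_ife=0$ for $i\notin F$. Thus the relations $\sum_ju_jfP_{v^j}e=0$ and $f(E-\lambda)e=0$ read
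$$\sum_{i\in F}z_i\xi_ife+(c(F)-r(F))fe=0,\qquad \sum_{i\in F}z_i\xi_ife+(k-\lambda)fe=0 .$$
Subtracting them gives the value of $\lambda$.
\QED

\begin{theorem}\label{th:cycle}
Suppose that
\begin{equation}\label{eq:nonexc}
\sum_{i\notin F}c_i\notin\{1,2,\dots,r-r(F)\}\qquad\text{for every flat }F\ne[n].
\end{equation}
Then $\CC(M_L(c))=\sum_Fh^F(2)[\Lambda_F]$. In particular the rank is $h(2)=(-2)^r\chi_L(1/2)$.
\end{theorem}

\Proof We use the notation of Section \ref{sec:main}. Until the last step, $c$ is arbitrary. Put
$$\nu=\sum_F2^{r-r(F)}h^F(1),\qquad
\beta(s,t)=\prod_{F\ne[n]}\ \prod_{k=0}^{r-r(F)-1}\big(s-r(F)+c(F)+|F|t-k\big)^\nu .$$

We first show that $\varepsilon^\nu\beta(\widetilde E,t)=0$ on $\cN$. Replacing $c_i$ by $c_i+t_0$ adds $t_0\sum v_i\eta_i$ to $\nabla_v^F$. The forms $\sum v_i\eta_i$ are a system of parameters of $R^F$, as we saw in Proposition \ref{prop:mult}. So they generate $R^F_k$ for $k>\deg h^F$. Hence, for all $t_0$ outside a countable set, only pairs $(F,k)$ with $k\le\deg h^F$ can occur in Proposition \ref{prop:eigen}. Recall that $\deg h^F<r-r(F)$ for $F\ne[n]$.

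By Proposition \ref{prop:gr} and (\ref{eq:W}), the module $\cN/(t-t_0)\cN$ is holonomic of length at most $\nu$. If $s$ is an eigenvalue of $\widetilde E$ on it, then $\widetilde E-s$ has a nonzero cokernel, to which Proposition \ref{prop:eigen} applies. So the image of $\varepsilon^\nu\beta(\widetilde E,t)$ lies in $(t-t_0)\cN$ for infinitely many $t_0$. But $t$ is not a zero divisor on $\gr\cN$, so a nonzero element of $\cN$ which is divisible by $d$ distinct factors $t-t_0$ has order at least $d$. The image is therefore zero.

We next claim that
\begin{equation}\label{eq:kill}
\beta(\widetilde E,t)\,\cU=0\qquad\text{for every small submodule }\cU\subset\cN .
\end{equation}
Indeed, $\beta(\widetilde E,t)\cU$ is small and is killed by $\varepsilon^\nu$. For the filtration induced from $\cN$, its graded module is an ideal of $\cO_W$ killed by the $\nu$-th power of (\ref{eq:euler}). So the support of this ideal contains no $W_F$. As $\cO_W$ has no embedded primes, the ideal is zero.

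The inverse image of $\cT$ in $\cN$ is small by Proposition \ref{prop:flat}. On $\cM$ the endomorphism $\widetilde E$ acts as $\lambda(t)$. Hence $\cT$ is killed by $\beta(\lambda(t),t)$, which is a nonzero polynomial in $t$. Condition (\ref{eq:nonexc}) says that it does not vanish at $t=0$. Then $\cT/t\cT=0$, and we conclude by (\ref{eq:ses}) and Proposition \ref{prop:flat}.
\QED

The next example shows that (\ref{eq:nonexc}) cannot be omitted.

\begin{example}\label{ex:jump}\rm
Let $L\subset\C^5$ be defined by $w_1+w_2+w_5=w_3+w_4+w_5=0$. Its matroid is connected and $h(s)=(1+s)^2$, so the generic rank is $9$. The operator
$$Q=z_1\pd_1\pd_5+(z_2\pd_2+c_2)(\pd_2+\pd_5)+(c_1-1)\pd_5$$
satisfies
$$\pd_1Q=\pd_5(\Delta_1-\Delta_2)+(z_2\pd_2+c_2)(\pd_1\pd_2+\pd_1\pd_5+\pd_2\pd_5).$$
So, with $c_i+t$ in place of $c_i$, the element $Qe$ generates a small submodule of $\cN$. By (\ref{eq:kill}) its image in $\cM$ lies in $\cT$. Hence $Q$ kills the $9$-dimensional space of solutions of $\cM'/t\cM'$.

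Now let $c_1+c_2+c_3+c_4=2$, $c_1+c_2\ne1$ and $c_5\ne1$. Then $z_5^{1-c_5}$ is a solution of $M_L(c)$, and it is not killed by $Q$. The rank is therefore at least $10$.
\end{example}

\section{Regularity and irreducibility}\label{sec:reg}

The operator $E$ acts locally finitely on $D/H(L,K)$ and on its subquotients. For such holonomic modules, the Fourier transform preserves regularity, and it preserves the characteristic cycle as a cycle in the $(z,\xi)$-space \cite[\S7]{Br}.

\begin{proposition}\label{prop:regular}
In both cases, $D/H(L,K)$ is regular holonomic for all parameters.
\end{proposition}

\Proof We show that every quotient $X=De$ is regular on the $\xi$-space. We use induction on the number of strata which meet its support.

Let $F$ be extremal. Let $X_k$ be the submodule generated by the elements $fe$, where $f$ is a monomial of degree $k$ in the $\xi_i$, $i\notin F$. On $\Omega_F$ we have $X_k=0$ for large $k$. By (\ref{eq:star}), the class of $fe$ in $X_k/X_{k+1}$ is killed by the ideal of $\overline{Y_F}$, by the $P_v$ with $v\in K$, and by $E+k-\lambda$.

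On $\Omega_F$ these relations define the direct image of a module on $Y_F\simeq L_F\cap(\C^*)^F$. After a twist by a product of powers of the $w_i$, that module is defined by the vector fields $d_v$, $v\in K_F$, and by the Euler vector field minus a constant. Since $\dim L_F/K_F\le1$, it is regular holonomic. Hence $X|_{\Omega_F}$ is regular.

Let $j$ be the inclusion of $\Omega_F$. The image of $j_!(X|_{\Omega_F})\to X$ is regular. The cokernel is a quotient of $X$ which vanishes on $\Omega_F$, and the induction hypothesis applies to it.
\QED

\begin{theorem}\label{th:simple}
Suppose that $\sum_{i\notin F}c_i\notin\Z$ for every flat $F\ne[n]$. Then $M_L(c)$ is simple, and no component of $E_L=0$ is apparent.
\end{theorem}

\Proof By Theorem \ref{th:cycle} the coefficient of $\Lambda_{[n]}$ is one. If $M_L(c)$ is not simple, the support of some composition factor in the $\xi$-space is therefore a union of varieties $\overline{Y_F}$ with $F\ne[n]$. Take $F$ maximal among these. On $\Omega_F$ this factor is nonzero and is supported in $Z=\{\xi_i=0,\ i\notin F\}$.

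The last computation in the proof of Proposition \ref{prop:eigen}, made on $\Omega_F$ with $f=1$ and with all terms retained, gives
$$\Big(\sum_{i\notin F}z_i\xi_i-r+r(F)+\sum_{i\notin F}c_i\Big)e=\sum_{i\notin F}\big(z_iw_i'\xi_i^2+c_iw_i'\xi_i\big)e .$$
Here the $w_i'$ are linear combinations of the $1/\xi_j$, $j\in F$. The operator on the right raises the order of vanishing along $Z$. So the $b$-function of $e$ along $Z$ has a single root, and this root is not an integer. The $b$-functions of the sections of any subquotient have their roots in the same class modulo $\Z$, whereas a nonzero module supported in $Z$ has integral roots \cite{Ka}. This is a contradiction, so $M_L(c)$ is simple.

Being simple and of positive rank $\rho$, the module has no $\C[z]$-torsion. Suppose that a component of $E_L=0$ is apparent. Near a general point of it, the holomorphic solutions define a map $M_L(c)^{an}\to(\cO^{an})^\rho$. Its kernel is torsion, hence zero. So the point is not singular, contrary to Theorem \ref{th:main}.
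\QED

\section{The apparent singularities of the Lauricella $F_C$}

We now study (\ref{eq:FC}) for arbitrary parameters and any $n\ge1$. Let $\Sol_n(\lambda)$ be its space of solutions at a general point. It has dimension $2^{n-1}$ by Theorem \ref{th:ci}. The common value of the $\Delta_i$ is a map $\Delta:\Sol_n(\lambda)\to\Sol_n(\lambda-1)$.

Put $\gamma_i=1-c_i$, and $\gamma(J)=\sum_{i\in J}\gamma_i$ for $J\subset[n]$. The subsets of $[n]$ fall into two {\it parity classes}, according to the parity of $|J|$.

\begin{proposition}\label{prop:nilp}
Let $k\ge1$ and $\mathcal W=\{J\subset[n]\mid\lambda-\gamma(J)\in\{0,1,\dots,k-1\}\}$. Then $\Delta^k$ vanishes on $\Sol_n(\lambda)$ if and only if $\mathcal W$ contains a parity class and, when $n\ge3$, no $\gamma_i$ is an integer. In that case all solutions are polynomials in the $z_i^{\pm1}$, $z_i^{\gamma_i}$ and $\log z_i$.
\end{proposition}

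\Proof Let $\mathcal B$ be the space of germs with $\Delta_1f=\dots=\Delta_nf$ and $\Delta_1^kf=0$. We have to decide when the kernel of $E-\lambda$ on $\mathcal B$ has dimension $2^{n-1}$. Put $I=\{i\mid\gamma_i\in\Z\}$.

The Frobenius method gives two solutions of the Bessel equation $\Delta_i\psi=\tau\psi$ which are power series in $\tau$. They belong to the exponents $0$ and $\gamma_i$, and their constant terms form a basis of $\ker\Delta_i$. For $i\notin I$, each has the form $z_i^\alpha\phi(\tau z_i)$, where $\alpha$ is its exponent. For $i\in I$, let $\alpha^-\le\alpha^+$ be the two exponents. A Bessel equation of integral order always has a logarithmic solution, so we may take
$$\psi^+=z_i^{\alpha^+}\phi^+(\tau z_i),\qquad
\psi^-=z_i^{\alpha^-}\phi^-(\tau z_i)+\tau^{|\gamma_i|}\psi^+\log z_i .$$
The operator $z_i\pd_i-\tau\pd_\tau$ multiplies each solution by its exponent, except that it sends $\psi^-$ to $\alpha^-\psi^-+\tau^{|\gamma_i|}\psi^+$.

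For $J\subset[n]$ form the product over $i$ of these solutions, using the one which belongs to $\gamma_i$ for $i\in J$ and the other one for $i\notin J$. Let $f_{J,j}$ be its coefficient of $\tau^j$, with $f_{J,j}=0$ for $j<0$. Then $\Delta_if_{J,j}=f_{J,j-1}$, and the $f_{J,0}$ are a basis of $\bigcap\ker\Delta_i$. So the $f_{J,j}$ with $0\le j<k$ are a basis of $\mathcal B$. They have the form stated in the proposition, and
$$Ef_{J,j}=(j+\gamma(J))f_{J,j}+\sum_if_{J\triangle\{i\},\,j-|\gamma_i|},$$
where the sum is over those $i\in I$ for which $J$ selects $\psi^-$.

Thus the generalized $\lambda$-eigenspace of $E$ has a basis indexed by $\mathcal W$. It is a direct sum of blocks, one for each $J'\subset[n]\setminus I$ with $\lambda-\gamma(J')\in\Z$. Two such sets $J'$ cannot differ by one element. So if $I\ne[n]$ there are at most $2^{n-|I|-1}$ of them, and equality holds only if they form a parity class.

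Each block, with the operator $E-\lambda$, is a subquotient of $\C[\epsilon_i\mid i\in I]/(\epsilon_i^2)$, with multiplication by $\sum\epsilon_i$. By the Clebsch--Gordan rule the latter has $\binom{|I|}{\lfloor|I|/2\rfloor}$ Jordan blocks, and a subquotient cannot have more. There are four cases.
\begin{itemize}
\item If $I=\emptyset$, the kernel has dimension $|\mathcal W|$. This is $2^{n-1}$ exactly when $\mathcal W$ is a parity class.
\item If $\emptyset\ne I\ne[n]$, the dimension is at most $2^{n-|I|-1}2^{|I|-1}<2^{n-1}$. Also $\mathcal W$ contains no parity class, since $\gamma_i\pm\gamma_j\notin\Z$ for $i\in I$, $j\notin I$.
\item If $I=[n]$ and $n\ge3$, the dimension is at most $\binom{n}{\lfloor n/2\rfloor}<2^{n-1}$.
\item Let $I=[n]$ and $n\le2$. For $n=1$ the kernel is nonzero exactly when $\mathcal W\ne\emptyset$. For $n=2$, the set $\mathcal W$ corresponds to a subset of $\{1,\epsilon_1,\epsilon_2,\epsilon_1\epsilon_2\}$ which is convex for divisibility. The kernel has dimension two exactly when this subset contains $\epsilon_1$ and $\epsilon_2$. By convexity, this happens exactly when $\mathcal W$ contains a parity class.
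\end{itemize}
This proves the criterion.
\QED

We translate the criterion into the parameters of $F_C$. For $S\subset\{1,\dots,m\}$ and $k\ge1$, let $(A_{S,k})$ be the following condition.
\begin{quote}
After exchanging $a$ and $b$ if necessary, the numbers
$$a+\sum_{j\in J}(1-c_j)\quad(J\subset S,\ |J|\text{ even}),\qquad
b+\sum_{j\in J}(1-c_j)\quad(J\subset S,\ |J|\text{ odd})$$
all lie in $\{0,-1,\dots,1-k\}$. In addition, if $|S|\ge2$, then $c_j\in\frac12+\Z$ for all $j\in S$.
\end{quote}
With $n=m+1$, $\lambda=-a$ and $\gamma_n=b-a$, this is the criterion of Proposition \ref{prop:nilp} for the variables indexed by $S\cup\{n\}$. Indeed, with three or more variables, a parity class in $\mathcal W$ forces $\gamma_i\pm\gamma_j\in\Z$ for all $i\ne j$. The $\gamma_i$ are then all integers or all in $\frac12+\Z$.

\begin{theorem}\label{th:apparent}
Let $m\ge1$, and let $a,b,c_1,\dots,c_m$ be arbitrary. For the system $I(m)$:
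\begin{enumerate}
\item[\rm(1)] The hypersurface $\Phi=0$ is apparent if and only if $(A_{\{1,\dots,m\},k})$ holds for some $k$.
\item[\rm(2)] The hyperplane $x_i=0$ is apparent if and only if $k=1-c_i$ is a positive integer and $(A_{\{1,\dots,m\}\setminus\{i\},k})$ holds.
\end{enumerate}
\end{theorem}

\Proof By Example \ref{ex:FC} we may work with (\ref{eq:FC}) for $n=m+1$.

(1) If the condition holds, Proposition \ref{prop:nilp} shows that all solutions are holomorphic on the universal cover of $(\C^*)^n$.

Conversely, let $\Phi=0$ be apparent. By Hartogs' theorem the solutions extend to this cover. The monodromy is then commutative, so every solution is a finite sum of terms $z^\alpha(\log z)^\beta g(z)$ with $g$ holomorphic on $(\C^*)^n$. By Proposition \ref{prop:regular} the functions $g$ have moderate growth, so they are Laurent polynomials.

Thus only finitely many exponents of $z_1$ occur in a solution $f$. Those which occur in $\Delta_2^kf$ are among them, while those which occur in $\Delta_1^kf$ are shifted by $-k$. Since $\Delta_1^kf=\Delta_2^kf$, this function vanishes for large $k$. Now apply Proposition \ref{prop:nilp}.

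(2) Expand a germ at a general point of $z_i=0$ as $f=\sum_{j\ge0}f_jz_i^j$. It is a solution if and only if
$$f_j\in\Sol_{n-1}(\lambda-j)\quad(j\ge0),\qquad j(j-\gamma_i)f_j=\Delta f_{j-1}\quad(j\ge1),$$
where $\Sol_{n-1}$ refers to the other variables. If $\gamma_i$ is not a positive integer, then $f_0$ determines $f$. The holomorphic solutions then have dimension at most $2^{n-2}$.

Let $\gamma_i=k\ge1$ be an integer. The formal solutions correspond to the pairs $(f_0,f_k)$ with $\Delta^kf_0=0$. They all converge, since
$$f_{k+j}=\frac{k!}{j!\,(k+j)!}\,\Delta^jf_k,$$
and Cauchy's estimates give $|\Delta^jf_k|\le C^{j+1}(2j)!$ on a smaller polydisc. So the dimension is $2^{n-1}$ exactly when $\Delta^k$ vanishes on $\Sol_{n-1}(\lambda)$. Proposition \ref{prop:nilp} completes the proof.
\QED

The example of \cite{HT} is $m=2$, $\{a,b\}=\{-2,-\frac12\}$, $c_1=c_2=\frac12$. It satisfies $(A_{\{1,2\},3})$, the four numbers being $-2,0,0,-1$. For $m\ge2$, Theorem \ref{th:apparent} shows that $\Phi=0$ is a singularity of some solution whenever one of $c_1,\dots,c_m,a-b$ lies outside $\frac12+\Z$.

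\end{document}
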